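# Quantum Indistinguishability via Outcome Sets: A Short Proof for Deterministic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ensembles of quantum states with the same density operator cannot be told apart by any experiment. Ceragioli, Gadducci, Lomurno and Tedeschi proved that their constrained bisimilarity for the calculus lqCCS respects this principle on deterministic processes. Their argument combines two up-to techniques with inductions on transitions, on processes and on observers.

We give a shorter, self-contained proof of the same theorem. It rests on one inclusion, valid for all processes: merging two quantum states into their mixture never creates new outcomes for an experiment. Determinism makes the larger set of outcomes a singleton, so the inclusion is an equality and bisimilarity follows. We also show that the hypothesis cannot be weakened: a process satisfies the conclusion for all states only if it is deterministic.

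## 1 Introduction

Quantum process calculi describe protocols whose participants exchange both bits and qubits. An equivalence for such a calculus should not separate systems that physics identifies. For instance, a source emitting $|0\rangle$ or $|1\rangle$ at random should be equivalent to one emitting $|+\rangle$ or $|-\rangle$ at random, since both prepare the state $\frac12 I$.

Ceragioli et al. [1] showed that non-deterministic contexts break this requirement, because they can base a choice on a state they have never measured. They introduced *constrained saturated bisimilarity* $\sim_{cs}$, which forbids such choices to observers but leaves processes free. Their main result, the indistinguishability theorem [1, Theorem 4.8], states that for every deterministic process $P$, all states $\rho,\sigma$, every probability $p$ and every observer $R$,

$$\overline{\langle\rho,P,R\rangle}\oplus_p\overline{\langle\sigma,P,R\rangle}\ \sim_{cs}\ \overline{\langle p\rho+(1-p)\sigma,P,R\rangle}.$$

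Call the left side *split* and the right side *merged*. The merged side is easy to imitate, since the split side can make the same choice in both branches. The converse is the difficult direction, since the split side may choose differently in each branch. Moreover, determinism only says that different choices have *bisimilar* results, which leads the original proof to reason up to bisimilarity.

We avoid the difficult direction altogether. We record the set of outcomes that a finite experiment can have, and show that every outcome of the merged side is an outcome of the split side. The split side has exactly one outcome, being an average of two systems with one outcome each. A non-empty subset of a singleton is that singleton, and for systems with unique outcomes, having equal outcomes is already a bisimulation. Table 1 compares the two proofs.

**Table 1.** Ingredients of the two proofs.

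| Step | In [1, Appendix C.2] | Here |
|---|---|---|
| Split side matches merged side | induction on transitions | Lemmas 4.4 and 4.5 |
| Merged side matches split side | two inductions on syntax | not needed |
| Compatibility of convex hull, linearity of $\sim_{cs}$ | proved beforehand | not needed |
| Mixtures inherit determinism | coinduction, using linearity | an average of singletons is a singleton |
| Concluding bisimilarity | up to convex hull and up to bisimilarity | a plain bisimulation (Lemma 4.2) |
| Arbitrary initial observer | left implicit | Lemma 4.3 |

We take the calculus and its definitions from [1], but none of its results on bisimilarity. The other property established in [1], that a process simulates its refinements, is independent of this theorem and is not treated here.

**Synopsis.** Section 2 fixes notation and Section 3 recalls lqCCS. Section 4 proves the theorem and states its converse, and Section 5 gives examples. Section 6 discusses earlier work and Section 7 concludes. The proofs of a renaming lemma and of the converse are completed in the appendices.

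## 2 Background

### 2.1 Probability Distributions

A *measure* on a set is a finitely supported function from it to $\mathbb R_{\ge0}$, and a *distribution* is a measure of mass one. We write $\overline s$ for the point distribution on $s$, and $\Delta\oplus_p\Theta$ for $p\Delta+(1-p)\Theta$.

A relation $\to$ from points to distributions is *lifted* to measures by letting $\mu\to\sum_s\mu(s)K_s$ whenever each $K_s$ is a convex combination of targets of $s$. The lifted relation commutes with scaling, and

$$\mu_1+\mu_2\to\mu'\quad\text{iff}\quad \mu'=\mu_1'+\mu_2'\ \text{ for some moves }\ \mu_1\to\mu_1',\ \mu_2\to\mu_2'. \tag{1}$$

From left to right, use the same $K_s$ for both summands. From right to left, average the two choices of $K_s$ with weights proportional to $\mu_1(s)$ and $\mu_2(s)$. On distributions this is the usual lifting [9], the least relation that extends $\to$ and is closed under convex combinations.

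### 2.2 Density Operators

Fix a finite register of qubits. We use $\xi,\eta,\nu$ for positive semidefinite operators on its state space, and $\rho,\sigma$ for *states*, that is, such operators of trace one.

A trace-preserving superoperator $\mathcal E$ applied to the qubits $\tilde q$ gives a map $\mathcal E_{\tilde q}$. A measurement $M=\{M_m\}_m$ of $\tilde q$ gives the maps $\mathcal M_{m,\tilde q}(\xi)=M_m\xi M_m^\dagger$. In both cases the identity acts on the other qubits. All these maps are linear and preserve positivity, and the proof of the theorem uses no other fact of quantum theory.

## 3 The Process Algebra lqCCS

### 3.1 Syntax and Types

Processes $P,Q$ and observers $R,S$ are generated by

$$\begin{aligned}
P&::=K\mid P\parallel P\mid P\setminus c\mid \textbf{if }e\textbf{ then }P\textbf{ else }P\\
K&::=\mathbf 0_{\tilde e}\mid\tau.P\mid\mathcal E(\tilde e).P\mid M(\tilde e\rhd x).P\mid c?x.P\mid c!e\mid K+K\\
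R&::=\mathbf 0_{\tilde e}\mid c!e\mid T\mid R\parallel R\mid\textbf{if }e\textbf{ then }R\textbf{ else }R\mid\mathcal E(\tilde e).R\mid M(\tilde e\rhd x).R\\
T&::=c?x.R\mid T+T
\end{aligned}$$

Expressions $e$ denote booleans, naturals or qubit names. The receptions in a sum $T$ use distinct channels. The inert term $\mathbf 0_{\tilde e}$ keeps the qubits $\tilde e$, and $\mathbf 0$ keeps none.

A *term* $t$ is either a closed pair $(P,R)$ or the deadlock symbol $\bot$. A *configuration* is $\langle\rho,t\rangle$, where $\langle\rho,\bot\rangle$ stands for $\bot$. A linear type system records which qubits of the register are owned, and keeps ownership disjoint across parallel components. Types are invariant under transitions, and here they only determine which contexts may be applied. As in [1], we compare distributions of the same type and take all contexts to be well typed.

The structural congruence $\equiv$ on processes has the commutative monoid laws for $\parallel$ and $+$, the usual laws for restriction, and the evaluation of expressions and conditionals. The congruence on observers omits the laws for $\parallel$ and restriction, so an observer is a binary tree of parallel components.

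We identify congruent terms, where [1] uses a rule closing transitions under congruence. This changes neither bisimilarity nor determinism: passing to congruence classes preserves barbs, commutes with contexts and, by that rule, preserves and reflects transitions.

### 3.2 Operational Semantics

It is convenient to let an operator carry its own probability. We write

$$\xi\bullet t=\operatorname{tr}(\xi)\,\overline{\langle \xi/\operatorname{tr}(\xi),\,t\rangle},\qquad 0\bullet t=0,$$

and likewise with a process in place of $t$. Thus $\rho\bullet t$ is a point distribution and $(p\xi)\bullet t=p(\xi\bullet t)$.

Processes reduce by $\to$. Configurations move by $\rightsquigarrow_\pi$, where the *index* $\pi$ is either $\diamond$, for a move of the process alone, or a string $\lambda\in\{\ell,r\}^*$ locating the observer component that moves. The axioms are as follows, where $\varepsilon$ is the empty string and $D$ is a sequence of restricted channels not containing $c$.

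$$\begin{aligned}
\langle\rho,\tau.P+Q\rangle&\to\rho\bullet P\\
\langle\rho,(c!v+Q')\parallel(c?x.P+Q)\rangle&\to\rho\bullet P[v/x]\\
\langle\rho,\mathcal E(\tilde q).P+Q\rangle&\to\mathcal E_{\tilde q}(\rho)\bullet P\\
\langle\rho,M(\tilde q\rhd y).P+Q\rangle&\to\textstyle\sum_m\mathcal M_{m,\tilde q}(\rho)\bullet P[m/y]\\[4pt]
\langle\rho,P,\mathcal E(\tilde q).R\rangle&\rightsquigarrow_\varepsilon\mathcal E_{\tilde q}(\rho)\bullet(P,R)\\
\langle\rho,P,M(\tilde q\rhd y).R\rangle&\rightsquigarrow_\varepsilon\textstyle\sum_m\mathcal M_{m,\tilde q}(\rho)\bullet(P,R[m/y])\\
\langle\rho,((c!v+P)\parallel Q)\setminus D,\ c?x.R+S\rangle&\rightsquigarrow_\varepsilon\rho\bullet(Q\setminus D,\ R[v/x])\\
\langle\rho,((c?x.P+P')\parallel Q)\setminus D,\ c!v\rangle&\rightsquigarrow_\varepsilon\rho\bullet((P[v/x]\parallel Q)\setminus D,\ \mathbf 0)
\end{aligned}$$

The remaining rules have one premise each. Operators act on a distribution by acting on every term in its support.

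- If $\langle\rho,P\rangle\to\Delta$, then $\langle\rho,P\parallel Q\rangle\to\Delta\parallel Q$ and $\langle\rho,P\setminus c\rangle\to\Delta\setminus c$.
- If $\langle\rho,P\rangle\to\Delta$, then $\langle\rho,P,R\rangle\rightsquigarrow_\diamond(\Delta,R)$.
- If $\langle\rho,P,R\rangle\rightsquigarrow_\lambda\Delta$, then $\langle\rho,P,R\parallel S\rangle\rightsquigarrow_{\ell\lambda}\Delta\parallel S$ and $\langle\rho,P,S\parallel R\rangle\rightsquigarrow_{r\lambda}S\parallel\Delta$, with $S$ added to the observers.

A configuration with no derivable $\pi$-move, such as $\bot$, is *stuck* for $\pi$ and moves to $\overline\bot$. Each $\rightsquigarrow_\pi$ is then lifted to measures. Hence every measure has a $\pi$-move for every $\pi$.

### 3.3 Constrained Bisimilarity

A term $(P,R)$ has the *barb* $c$ if $P\equiv(c!v+Q')\parallel Q$ or $R\equiv c!v\parallel S$, using the full congruence in both cases. The term $\bot$ has only the barb $\bot$. Let $\beta(\mu)$ be the vector whose entry $b$ is the mass that $\mu$ gives to configurations with barb $b$. Then $\beta(\mu)$ is linear in $\mu$, and $\beta(\xi\bullet t)$ is linear in $\xi$.

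A *context* $O=[\cdot]\parallel S$ acts by $O[(P,R)]=(P,R\parallel S)$ and $O[\bot]=\bot$, and on measures by linearity. An *action* is a pair $a=(O,\pi)$, and $\mu\xrightarrow{a}\mu'$ means $O[\mu]\rightsquigarrow_\pi\mu'$.

**Definition 3.1 (cs-bisimilarity [1]).** A relation on distributions is a *cs-bisimulation* if related distributions have the same vector $\beta$ and, for every action $a$, each $a$-move of either one is matched by an $a$-move of the other with related targets. The largest cs-bisimulation is $\sim_{cs}$.

**Definition 3.2 (Determinism [1]).** A set $\mathcal A$ of distributions is *deterministic* if, for every $\Delta\in\mathcal A$ and every action $a$, the $a$-successors of $\Delta$ belong to $\mathcal A$ and are pairwise bisimilar. A distribution is deterministic if it belongs to such a set. A process $P$ is deterministic if $\rho\bullet(P,\mathbf 0)$ is deterministic for every state $\rho$, on any register containing the qubits of $P$.

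## 4 Lifting Indistinguishability to Processes

We first express determinism in terms of outcomes. We then show that merging states can only remove outcomes, and combine the two facts.

### 4.1 Outcomes of Experiments

**Definition 4.1 (Outcomes).** An *experiment* is a finite sequence $w$ of actions. Its set of *outcomes* on a measure $\mu$ is defined by

$$\operatorname{Out}_{()}(\mu)=\{\beta(\mu)\},\qquad \operatorname{Out}_{aw}(\mu)=\bigcup_{\mu\xrightarrow{a}\mu'}\operatorname{Out}_w(\mu').$$

We call $\mu$ *predictable* if $\operatorname{Out}_w(\mu)$ is a singleton for every $w$.

Outcome sets are never empty, because every action can be performed. By (1) and induction on $w$, for $p\geq0$,

$$\operatorname{Out}_w(\mu_1+\mu_2)=\operatorname{Out}_w(\mu_1)+\operatorname{Out}_w(\mu_2),\qquad \operatorname{Out}_w(p\mu)=p\operatorname{Out}_w(\mu), \tag{2}$$

where sets are added and scaled elementwise.

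The next lemma is a version of the classical fact that bisimilarity and trace equivalence agree on determinate systems [7].

**Lemma 4.2.**

1. *Bisimilar distributions have the same outcome sets.*
2. *Deterministic distributions are predictable.*
3. *Predictable distributions with the same outcome sets are bisimilar.*

*Proof.* Item 1 follows from Definition 3.1 by induction on $w$.

For item 2, fix a deterministic set $\mathcal A$ and use induction on $w$, for all $\Delta\in\mathcal A$ at once. The empty experiment has one outcome. The $a$-successors of $\Delta$ lie in $\mathcal A$ and are pairwise bisimilar. By the induction hypothesis and item 1, their sets $\operatorname{Out}_w$ are all the same singleton, which is therefore $\operatorname{Out}_{aw}(\Delta)$.

For item 3, we check that these pairs $(\Delta,\Theta)$ form a cs-bisimulation. The empty experiment gives $\beta(\Delta)=\beta(\Theta)$. Take *any* moves $\Delta\xrightarrow{a}\Delta'$ and $\Theta\xrightarrow{a}\Theta'$. Both $\operatorname{Out}_w(\Delta')$ and $\operatorname{Out}_w(\Theta')$ are non-empty subsets of the singleton $\operatorname{Out}_{aw}(\Delta)=\operatorname{Out}_{aw}(\Theta)$, so $(\Delta',\Theta')$ is again such a pair. Since both sides always have an $a$-move, every move is matched. ∎

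Determinism of a process refers to the observer $\mathbf 0$, while the theorem allows any observer. Passing from one to the other is a renaming of indices.

**Lemma 4.3.** *If $\rho\bullet(P,\mathbf 0)$ is predictable, then so is $\rho\bullet(P,R)$.*

*Proof sketch.* Supply $R$ as part of the first context of the experiment. The observer then contains one extra idle $\mathbf 0$, which shifts the indices and affects nothing else. Appendix A gives the full proof. ∎

### 4.2 Merging Quantum States

The two lemmas below hold for all terms, deterministic or not. The first says that a move made in one state can be replayed in any other, and that the result depends linearly on the state.

**Lemma 4.4.** *Let $\nu\ne0$ and $\nu\bullet t\rightsquigarrow_\pi\mu$. There are finitely many positive linear maps $F_j$ and terms $t_j$ such that*

$$\mu=\sum_jF_j(\nu)\bullet t_j\qquad\text{and}\qquad \xi\bullet t\rightsquigarrow_\pi\sum_jF_j(\xi)\bullet t_j\quad\text{for every }\xi.$$

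*Proof.* By scaling, we may assume that $\nu$ and $\xi$ are states. Every axiom holds for all $\rho$ and has a target $\sum_jF_j(\rho)\bullet t_j$, with $F_j$ and $t_j$ independent of $\rho$. The other rules only place the $t_j$ inside larger terms, and no side condition mentions $\rho$. So replacing $\nu$ by $\xi$ in a derivation gives a derivation of the required form.

In particular, being stuck does not depend on the state, so the default move to $\nu\bullet\bot$ has the required form too. A lifted move is a convex combination of moves of these two kinds. Multiply their maps by the coefficients and concatenate the lists. ∎

**Lemma 4.5.** *For all $w,\xi,\eta,t$,*

$$\operatorname{Out}_w\big((\xi+\eta)\bullet t\big)\subseteq\operatorname{Out}_w(\xi\bullet t+\eta\bullet t).$$

*Proof.* We use induction on $w$, for all $\xi,\eta,t$ at once. The case $\xi+\eta=0$ is trivial. For the empty experiment the two sides are equal, since $\beta(\xi\bullet t)$ is linear in $\xi$.

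For an experiment $aw$ with $a=(O,\pi)$, consider any move $(\xi+\eta)\bullet O[t]\rightsquigarrow_\pi\mu$. Take $F_j,t_j$ from Lemma 4.4, and put $\xi_j=F_j(\xi)$ and $\eta_j=F_j(\eta)$. By linearity of the $F_j$ and by (1),

$$\mu=\sum_j(\xi_j+\eta_j)\bullet t_j,\qquad \xi\bullet t+\eta\bullet t\ \xrightarrow{a}\ \mu':=\sum_j(\xi_j\bullet t_j+\eta_j\bullet t_j).$$

By (2) and the induction hypothesis for each $j$, we get $\operatorname{Out}_w(\mu)\subseteq\operatorname{Out}_w(\mu')\subseteq\operatorname{Out}_{aw}(\xi\bullet t+\eta\bullet t)$. ∎

### 4.3 The Indistinguishability Theorem

**Theorem 4.6.** *Let $P$ be deterministic. For all states $\rho,\sigma$, all $p\in[0,1]$ and every observer $R$,*

$$\overline{\langle\rho,P,R\rangle}\oplus_p\overline{\langle\sigma,P,R\rangle}\ \sim_{cs}\ \overline{\langle p\rho+(1-p)\sigma,P,R\rangle}.$$

*In fact, it suffices that $\rho\bullet(P,\mathbf 0)$ and $\sigma\bullet(P,\mathbf 0)$ are deterministic.*

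*Proof.* Let $t=(P,R)$, and call the left side $\Theta$ and the right side $\Delta$. By Lemma 4.5 and (2), for every $w$,

$$\emptyset\ne\operatorname{Out}_w(\Delta)\subseteq\operatorname{Out}_w(\Theta)=p\operatorname{Out}_w(\rho\bullet t)+(1-p)\operatorname{Out}_w(\sigma\bullet t).$$

The last set is a singleton by Lemmas 4.2(2) and 4.3. So $\Delta$ and $\Theta$ are predictable with the same outcome sets, and Lemma 4.2(3) applies. ∎

The extension to general ensembles noted in [1] follows in the same way.

**Corollary 4.7.** *Let $\Delta,\Theta$ be deterministic distributions such that $\sum_\rho\Delta(\langle\rho,t\rangle)\rho=\sum_\rho\Theta(\langle\rho,t\rangle)\rho$ for every term $t\ne\bot$. Then $\Delta\sim_{cs}\Theta$.*

*Proof.* Call the common sum $\nu_t$. Taking traces gives $\Delta(\bot)=\Theta(\bot)$. Let $\Xi=\sum_t\nu_t\bullet t+\Delta(\bot)\overline\bot$. By (2) and repeated use of Lemma 4.5, the non-empty set $\operatorname{Out}_w(\Xi)$ lies in both $\operatorname{Out}_w(\Delta)$ and $\operatorname{Out}_w(\Theta)$. These are singletons, so they coincide, and Lemma 4.2(3) applies. ∎

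Outcome sets also yield a converse, which plays no part in the proof above.

**Proposition 4.8.** *If a process $P$ satisfies the conclusion of Theorem 4.6 for all $\rho,\sigma$, with $p=\frac12$ and $R=\mathbf 0$, then $P$ is deterministic.*

*Proof sketch.* Add a fresh qubit, equal to $|0\rangle$ in one branch and $|1\rangle$ in the other. If an experiment had two outcomes, the split side could correlate them with this qubit, while the merged side could not. Measuring the qubit would reveal the difference. Appendix B gives the full proof. ∎

## 5 Outcome Sets at Work

In this section $\psi\bullet P$ abbreviates $|\psi\rangle\langle\psi|\bullet(P,\mathbf 0)$, on the register $\{q\}$.

**Example 5.1 (Qubit sources).** A distribution whose processes are $c!q$ or $\mathbf 0$ has exactly one successor for each action, and this successor is of the same kind. So $c!q$ is deterministic. By Theorem 4.6, the two sources

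$$(0\bullet c!q)\oplus_{1/2}(1\bullet c!q)\qquad\text{and}\qquad({+}\bullet c!q)\oplus_{1/2}({-}\bullet c!q)$$

are both bisimilar to $\frac12I\bullet(c!q,\mathbf 0)$. Here $0,1,+,-$ name the four basis vectors.

**Example 5.2 (A state-dependent choice).** Let $Q=I(q).c!q+Z(q).c!q$. In the states $|0\rangle$ and $|1\rangle$ the two summands lead to the same configuration. By the last sentence of Theorem 4.6, $(0\bullet Q)\oplus_{1/2}(1\bullet Q)$ is bisimilar to $\frac12I\bullet(Q,\mathbf 0)$.

On the other hand, $({+}\bullet Q)\oplus_{1/2}({-}\bullet Q)$ can apply $I$ on the left and $Z$ on the right, and then it sends $|+\rangle$ with certainty. An observer measuring in the diagonal basis separates it from $\frac12I\bullet(Q,\mathbf 0)$. Hence the inclusion of Lemma 4.5 can be strict.

Finally, the process that resets $q$ to $|0\rangle$ and continues as $Q$ is deterministic, although its continuation $Q$ is not. This causes no trouble in our proof, since Lemma 4.5 assumes nothing about continuations.

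## 6 Related Works

**lqCCS.** The calculus, the equivalence and Theorem 4.6 are due to Ceragioli et al. [1], and theirs is the only earlier proof for $\sim_{cs}$ that we know. Lemmas 4.4 and 4.5 rework the easy direction of that proof. Our contribution is to show that, when stated for outcome sets, this direction suffices.

The same authors later proved an indistinguishability property for a scheduled semantics [2, 3]. There, schedulers constrain the choices of processes as well as those of observers. This gives a different equivalence, and those results do not state Theorem 4.6, where the choices of a process are free and are only assumed to have bisimilar results. They have also studied testing equivalence for quantum processes [4].

**Operators as weights.** Absorbing probabilities into unnormalised operators is a convention of Selinger [10]. Related devices are the mixed configurations of CQP [5], the superoperator-valued distributions of symbolic qCCS [8], and the quantum distributions of [3]. The uniformity in Lemma 4.4 is the one behind symbolic semantics [8] and behind the strategies of Yasuda et al. [13], which choose the same transition in every state.

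**Determinacy and outcomes.** Lemma 4.2 adapts Engelfriet's theorem [7] to the transition system on distributions used by Hennessy [9]. Sets of outcomes are standard in probabilistic testing [6]. Lemma 4.5 is a set-valued analogue of the convexity of optimal value functions for partially observable Markov decision processes [11], which also holds for their quantum version [12].

## 7 Conclusions and Future Work

We proved the indistinguishability theorem for lqCCS from one inclusion between outcome sets, without up-to techniques. The argument separates the roles of the two assumptions: linearity of quantum operations gives the inclusion, and determinism turns it into an equality. It also shows that determinism is necessary.

**Future Work.** Our inductions are on the length of experiments and never on the size of processes, so we expect them to carry over to a calculus with recursion. Weak bisimilarity needs more care, since a single weak move may contain unboundedly many steps.

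## A Proof of Lemma 4.3

Suppose that a string $h\in\{\ell,r\}^*$ leads from the root of an observer, through parallel compositions, to a subterm $Y$. *Padding at $h$* replaces $Y$ by $\mathbf 0\parallel Y$. Write $\mu^h$ for the result of padding every observer in $\mu$, leaving $\bot$ unchanged. For an index $\pi$, let $\pi^h=hr\lambda$ if $\pi=h\lambda$, and $\pi^h=\pi$ otherwise.

Clearly $\beta(\mu^h)=\beta(\mu)$ and $O[\mu^h]=O[\mu]^{\ell h}$. Moreover, the $\pi^h$-successors of $\mu^h$ are exactly the measures $(\mu')^h$ with $\mu\rightsquigarrow_\pi\mu'$. By (1), it is enough to check this on one configuration. A $\diamond$-move ignores the observer. Any other index is followed down the tree of parallel components, and there are three cases.

- If $\pi=h\lambda$, both descents reach $Y$ with $\lambda$ still to be read.
- If $\pi$ is a proper prefix of $h$, both end at a parallel composition, so both configurations are stuck.
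- Otherwise, both leave the path to $h$ at the same node and enter the same subterm.

In each case the path to $h$ is preserved in every target other than $\bot$.

The empty experiment always has one outcome, so let $w=(O_1,\pi_1)\cdots(O_n,\pi_n)$ with $n\geq1$ and $O_1=[\cdot]\parallel S_1$. Put $h_i=\ell^{\,i-1}$ and $O_1'=[\cdot]\parallel(R\parallel S_1)$, and let

$$w'=(O_1',\pi_1^{h_1})(O_2,\pi_2^{h_2})\cdots(O_n,\pi_n^{h_n}).$$

We have $O_1'[\rho\bullet(P,\mathbf 0)]=O_1[\rho\bullet(P,R)]^{h_1}$. Hence the runs of $w'$ from $\rho\bullet(P,\mathbf 0)$ are exactly the runs of $w$ from $\rho\bullet(P,R)$, padded at $h_i$ in step $i$. So $\operatorname{Out}_w(\rho\bullet(P,R))=\operatorname{Out}_{w'}(\rho\bullet(P,\mathbf 0))$, which is a singleton. ∎

In [1], contexts are taken up to structural congruence, and the empty context is also used. Allowing the hole to be the whole context, or to lie anywhere under parallel compositions, changes only this appendix: take $O_1'=[\cdot]\parallel O_1[R]$, and obtain $h_{i+1}$ by prefixing $h_i$ with the position of the hole in $O_{i+1}$.

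## B Proof of Proposition 4.8

The predictable distributions form a deterministic set. Indeed, if $\Delta$ is predictable, every $a$-successor $\Delta'$ satisfies $\operatorname{Out}_w(\Delta')=\operatorname{Out}_{aw}(\Delta)$. So the $a$-successors are predictable, and they are pairwise bisimilar by Lemma 4.2(3). It therefore suffices to show that $\rho\bullet t$ is predictable, for $t=(P,\mathbf 0)$ and any $\rho$.

Let $\Delta_0$ and $\Delta_1$ be reached from $\rho\bullet t$ along the same experiment $w$. Choose a qubit $z$ outside the register. For a state $\zeta$ of $z$, write $\Delta\otimes\zeta$ for the result of tensoring every state in $\Delta$ with $\zeta$. Neither $P$ nor $w$ mentions $z$, so every map applied along $w$ is the identity on $z$. The distributions reached from $(\rho\otimes\zeta)\bullet t$ along $w$ are thus exactly the $\Delta\otimes\zeta$ with $\Delta$ reached from $\rho\bullet t$.

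Let $\zeta_i=|i\rangle\langle i|$ for $i=0,1$. By hypothesis,

$$\big((\rho\otimes\zeta_0)\bullet t\big)\oplus_{1/2}\big((\rho\otimes\zeta_1)\bullet t\big)\ \sim_{cs}\ (\rho\otimes\tfrac12I)\bullet t.$$

Along $w$, the left side reaches $\Theta=(\Delta_0\otimes\zeta_0)\oplus_{1/2}(\Delta_1\otimes\zeta_1)$. Hence $\Theta\sim_{cs}\Xi\otimes\frac12I$ for some $\Xi$. With $M_{01}$ the measurement in the computational basis, define

$$S_i=M_{01}(z\rhd y).\,\textbf{if }y=i\textbf{ then }I(z).\mathbf 0_z\textbf{ else }\mathbf 0_z,\qquad v_i=([\cdot]\parallel S_i,\ r)\,([\cdot]\parallel\mathbf 0,\ \ell r).$$

The first action of $v_i$ measures $z$. The second sends to $\bot$ the configurations whose result is not $i$. The barbs of all other configurations are unchanged. Therefore

$$\operatorname{Out}_{v_i}(\Theta)=\{\tfrac12\beta(\Delta_i)+\tfrac12\beta(\overline\bot)\},\qquad \operatorname{Out}_{v_i}(\Xi\otimes\tfrac12I)=\{\tfrac12\beta(\Xi)+\tfrac12\beta(\overline\bot)\}.$$

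By Lemma 4.2(1) these sets are equal for $i=0,1$, so $\beta(\Delta_0)=\beta(\Xi)=\beta(\Delta_1)$. Thus $w$ has a single outcome on $\rho\bullet t$. ∎
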